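\documentclass[11pt, a4paper, fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\modu}{mod}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}

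\title{The $\tau$-Tilting Theorem by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, directly from the definitions, of Treffinger's extension of the Brenner--Butler theorem to support $\tau$-tilting modules. We read $\tau$-rigidity as a short exact sequence over the endomorphism algebra. Its long exact Tor sequence shows that a map between two Grothendieck groups is surjective, and counting summands shows that it is injective. The theorem then follows by comparing dimensions. No result of tilting or $\tau$-tilting theory is assumed.
\end{abstract}

\section{Introduction}

Throughout, $A$ is a finite dimensional algebra over an arbitrary field $k$. We write $\modu A$ for its category of finite dimensional right modules and $\tau_A$ for its Auslander--Reiten translation.

The tilting theorem of Brenner and Butler \cite{BB}, developed further by Happel and Ringel \cite{HR} and by Bongartz \cite{Bo}, gives two equivalences between parts of $\modu A$ and parts of the module category of the endomorphism algebra of a tilting module. One is induced by $\Hom$ and the other by $\Ext^1$. After Adachi, Iyama and Reiten introduced support $\tau$-tilting modules in \cite{AIR}, Jasso observed in \cite{J} that the first equivalence holds for all of them. Treffinger determined in \cite{T} exactly when the second one does. The purpose of this paper is to give a simpler proof of his theorem \cite[Theorems 1.1 and 2.1]{T}.

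For a support $\tau$-tilting $A$-module $M$, put $B=\End_A(M)$, $C=A/\Ann M$ and
\[
\X=\{X\in\modu B: X\otimes_BM=0\},\qquad
\Y=\{Y\in\modu B:\Tor_1^B(Y,M)=0\}.
\]

\begin{theorem}[Theorem \ref{main}]
The following hold for every support $\tau$-tilting module $M$.
\begin{enumerate}
\item The action of $A$ on $M$ induces an algebra isomorphism $C\cong\End_B({}_BM)$.
\item The pair $(\X,\Y)$ is a torsion pair in $\modu B$. The functors $\Ext^1_A(M,-)$ and $\Tor_1^B(-,M)$ restrict to quasi-inverse equivalences between $\Sub(\tau_AM)$ and $\X$ if and only if $\tau_CM=\tau_AM$.
\end{enumerate}
\end{theorem}

Jasso's equivalence comes out of the same argument (Corollary \ref{hom}), so we also recover \cite[Corollary 1.2]{T}.

The proof in \cite{T} is a reduction to classical tilting theory. It quotes from \cite{AIR} that $M$ is a tilting $C$-module, quotes the double centralizer property and the tilting theorem for this module, and compares extensions over $A$ and over $C$ by the Auslander--Reiten formula. Most of the work lies in the quoted results. In the standard account \cite[Chapter VI]{ASS}, one starts from a coresolution of the algebra by sums of summands of the module, shows that the module is also tilting over its endomorphism algebra, and proves the tilting theorem. Only afterwards does one compare Grothendieck groups and, with Bongartz's lemma, relate the coresolution to the number of summands. A different generalization, for two-term silting complexes, was proved by Buan and Zhou \cite{BZ} using derived categories, and again by Xie, Yang and Zhang \cite{XYZ} using differential graded algebras.

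Our approach is to compare the Grothendieck groups \emph{first}. One long exact sequence shows that the map
\[
K_0(C)\longrightarrow K_0(B),\qquad [L]\longmapsto[\Hom_A(M,L)]-[\Ext^1_A(M,L)]
\]
is surjective. The number of summands of $M$ then forces it to be injective, and this turns the required isomorphisms into equalities of dimensions. We need no coresolution, no completion or approximation of modules, no tilting property of ${}_BM$, no stable categories and no derived categories. The tilting theorem is not used; its two equivalences are the case $\Ann M=0$ of what we prove.

The contribution is this order of argument, which we have not found in the literature. The individual statements are known, at least for tilting modules. The map above is the classical one of \cite{HR,Bo}, the sequence in Lemma \ref{sequence} is the canonical sequence of the tilting theorem, and the dimension shift in the proof of Theorem \ref{main} is taken from the classical proof. Lemma \ref{rigid} is contained in \cite{AIR}. Lemma \ref{quotient} is a variant of \cite[Lemmas VIII.5.1 and VIII.5.2]{ASS}, and is close to the comparison between $A$ and $C$ made by Chen, Li, Zhang and Zhao \cite[Section 3]{CLZZ}. The general plan of controlling the unit of an adjunction and then showing that the right adjoint detects zero objects is familiar from derived Morita theory, see \cite{K}. The citations in this paper give credit only, and no proof depends on them.

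\subsection{Preliminaries}

Let $D=\Hom_k(-,k)$. The quotients and the submodules of the modules $M^r$, for $r\geq0$, form the full subcategories $\Fac M$ and $\Sub M$, respectively. We write $|M|$ for the number of isomorphism classes of indecomposable summands of $M$, so that $|\End_A(M)|=|M|$. The Grothendieck group $K_0(A)$ of $\modu A$ is free of rank $|A|$, and the class $[L]$ of a module determines $\dim_kL$. Modules over a quotient of $A$ are regarded as $A$-modules. Endomorphisms of left modules are written on the right.

Two full subcategories, closed under isomorphisms, form a \textit{torsion pair} if there is no nonzero morphism from the first to the second, and every module has a submodule in the first with quotient in the second.

Fix a minimal projective presentation
\[
P_1\overset{p}\longrightarrow P_0\overset{\pi}\longrightarrow M\longrightarrow0
\]
in $\modu A$. By definition, $\Tr M=\Coker\Hom_A(p,A)$ and $\tau_AM=D\Tr M$. Since $\Hom_A(P_i,L)\cong L\otimes_A\Hom_A(P_i,A)$, there are isomorphisms, natural in $L\in\modu A$,
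\begin{equation}\label{tau}
D\Coker\Hom_A(p,L)\cong D(L\otimes_A\Tr M)\cong\Hom_A(L,\tau_AM).
\end{equation}

\begin{defi}[\cite{AIR}, Definition 0.1]
We call $M$ \textit{support $\tau$-tilting} if, for some idempotent $e\in A$, it is a module over $A'=A/AeA$ with $\Hom_{A'}(M,\tau_{A'}M)=0$ and $|M|=|A'|$.
\end{defi}

The next lemma contains all that we shall use of this definition.

\begin{lem}\label{rigid}
If $M$ is support $\tau$-tilting, then $\Hom_A(p,M)$ is surjective, $\Hom_A(M,\tau_AM)=0$ and $|A/\Ann M|\leq|M|$.
\end{lem}

\begin{proof}
Let $\Omega=\Img p$. From $Me=0$ we get $\Omega eA=P_0eA$, so $\Omega\otimes_AA'$ is the kernel of $P_0\otimes_AA'\to M$. As $-\otimes_AA'$ preserves projective covers, $p\otimes_AA'$ is a minimal projective presentation of $M$ over $A'$. By \eqref{tau} over $A'$, the map $\Hom_{A'}(p\otimes_AA',M)=\Hom_A(p,M)$ is surjective, and \eqref{tau} over $A$ gives $\Hom_A(M,\tau_AM)=0$. The inequality holds because $A/\Ann M$ is a quotient of $A'$.
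\end{proof}

\section{A Direct Proof of the $\tau$-Tilting Theorem}

Fix a support $\tau$-tilting $A$-module $M$, let $B$, $C$, $\X$, $\Y$ be as in the introduction, and put $I=\Ann M$. We abbreviate
\[
H=\Hom_A(M,-),\qquad E=\Ext^1_A(M,-),\qquad G=-\otimes_BM,\qquad T=\Tor_1^B(-,M).
\]
The functors $H$ and $E$ go from $\modu A$ to $\modu B$. The functors $G$ and $T$ go from $\modu B$ to $\modu C$, because $MI=0$, and $G$ takes its values in $\Fac M$. Let $\eta_X:X\to HGX$ and $\varepsilon_N:GHN\to N$ be the unit and the counit of the adjunction between $G$ and $H$. Note that $\varepsilon_N$ is surjective exactly when $N\in\Fac M$.

We begin by computing $E$ and $\tau_CM$ from the presentation $p$.

\begin{lem}\label{quotient}
\begin{enumerate}
\item On $\modu C$ we have $E\cong\Coker\Hom_A(p,-)$. In particular, $E$ is right exact on $\modu C$ and vanishes on $\Fac M$.
\item The module $\tau_CM$ is isomorphic to $\{x\in\tau_AM: xI=0\}$.
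\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar p:P_1/P_1I\to P_0/P_0I$ be induced by $p$. Since $M$ is faithful over $C$, the projective $C$-module $P_1/P_1I$ embeds in some $M^r$. This embedding factors through $\bar p$ by Lemma \ref{rigid}. Hence $\bar p$ is injective.

1. It follows that $\Ker p\subseteq P_1I$. For a $C$-module $L$ we therefore have $\Hom_A(\Img p,L)=\Hom_A(P_1,L)$, and so $EL\cong\Coker\Hom_A(p,L)$. This functor is right exact in $L$, and it vanishes at $M$ by Lemma \ref{rigid}.

2. As $P_0/P_0I\to M$ is a projective cover and $\bar p$ is injective, $\bar p$ is a minimal projective presentation of $M$ over $C$. By \eqref{tau},
\[
\tau_CM=D\Coker\Hom_C(\bar p,C)\cong D\Coker\Hom_A(p,C)\cong\Hom_A(C,\tau_AM).
\]
These isomorphisms are $C$-linear by naturality, and the last module is $\{x\in\tau_AM:xI=0\}$.
\end{proof}

We identify $\tau_CM$ with this submodule of $\tau_AM$. Thus the conditions $\tau_CM=\tau_AM$, $\tau_CM\cong\tau_AM$ and $(\tau_AM)I=0$ are equivalent.

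The next two lemmas are the heart of the proof.

\begin{lem}\label{sequence}
For every $X\in\modu B$ we have $HTX=0$ and $EGX=0$, and there is an exact sequence of $B$-modules, natural in $X$,
\[
0\longrightarrow ETX\longrightarrow X\overset{\eta_X}\longrightarrow HGX\longrightarrow0.
\]
\end{lem}

\begin{proof}
By Lemma \ref{rigid}, the sequence of left $B$-modules
\begin{equation}\label{short}
0\longrightarrow B\longrightarrow\Hom_A(P_0,M)\longrightarrow\Hom_A(P_1,M)\longrightarrow0
\end{equation}
is exact. For $P\in\modu A$ projective, the functor $\Hom_A(P,-)$ is exact and commutes with tensoring over $B$, so $\Tor_i^B(X,\Hom_A(P,M))\cong\Hom_A(P,\Tor_i^B(X,M))$ naturally in $X$ and $P$. Since $\Tor^B_1(X,B)=0$, applying $X\otimes_B-$ to \eqref{short} gives the exact sequence
\begin{multline*}
0\longrightarrow\Hom_A(P_0,TX)\overset{p^*}\longrightarrow\Hom_A(P_1,TX)\longrightarrow X\\
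\longrightarrow\Hom_A(P_0,GX)\overset{p^*}\longrightarrow\Hom_A(P_1,GX)\longrightarrow0.
\end{multline*}
By Lemma \ref{quotient}, the first map $p^*$ has kernel $HTX$ and cokernel $ETX$, while the second has kernel $HGX$ and cokernel $EGX$. The map leaving $X$ is $x\mapsto\eta_X(x)\pi$. This proves everything except that $ETX\to X$ is $B$-linear.

For this, lift $b\in B$ to an endomorphism of the presentation $p$. Precomposition with the lift is an endomorphism of \eqref{short}. It induces the action of $b$ both on $X=X\otimes_BB$ and on $ETX$, and the connecting homomorphism commutes with it.
\end{proof}

\begin{lem}\label{count}
The rule $\chi[L]=[HL]-[EL]$ defines an isomorphism $\chi:K_0(C)\to K_0(B)$.
\end{lem}

\begin{proof}
The map is well defined by the long exact Ext sequence, since $E$ is right exact on $\modu C$. For every $B$-module $X$, Lemma \ref{sequence} gives
\[
\chi\bigl([GX]-[TX]\bigr)=[HGX]+[ETX]=[X].
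\]
So $\chi$ is a surjection from a free abelian group of rank $|C|$ onto one of rank $|B|=|M|$. As $|C|\leq|M|$ by Lemma \ref{rigid}, it is bijective.
\end{proof}

\begin{lem}\label{counit}
If $N\in\Fac M$, then $\varepsilon_N$ is an isomorphism and $THN=0$.
\end{lem}

\begin{proof}
Put $Y=HN$. The identity $H(\varepsilon_N)\eta_Y=1_Y$ shows that $\eta_Y$ is injective. By Lemma \ref{sequence} we get $HTY=ETY=EGY=0$ and $HGY\cong Y$. Also $EN=0$ by Lemma \ref{quotient}. Therefore
\[
\chi[TY]=0\qquad\text{and}\qquad\chi[GY]=[Y]=\chi[N].
\]
By Lemma \ref{count}, $TY=0$ and $\dim_kGY=\dim_kN$. Hence the surjection $\varepsilon_N:GY\to N$ is bijective.
\end{proof}

We are ready for Treffinger's theorem.

\begin{theorem}\label{main}
The following hold for every support $\tau$-tilting module $M$.
\begin{enumerate}
\item The algebra morphism $\varphi:C\to\End_B({}_BM)$, $c\mapsto(m\mapsto mc)$, is an isomorphism.
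\item The pair $(\X,\Y)$ is a torsion pair in $\modu B$. The functors $\Ext^1_A(M,-)$ and $\Tor_1^B(-,M)$ restrict to quasi-inverse equivalences between $\Sub(\tau_AM)$ and $\X$ if and only if $\tau_CM=\tau_AM$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of 1]
Under the isomorphism $H(DC)\cong DM$, the counit $\varepsilon_{DC}$ becomes
\[
DM\otimes_BM\longrightarrow DC,\qquad u\otimes m\longmapsto\bigl(c\mapsto u(mc)\bigr).
\]
Since $D(DM\otimes_BM)\cong\End_B({}_BM)$, its dual is $\varphi$. Now $\varphi$ is injective by the definition of $C$. So $\varepsilon_{DC}$ is surjective, that is, $DC\in\Fac M$. By Lemma \ref{counit}, $\varepsilon_{DC}$ is an isomorphism, and hence so is $\varphi$.
\end{proof}

\begin{proof}[Proof of 2]
Let $\F=\{L\in\modu C:HL=0\}$. We first show that $E$ and $T$ are quasi-inverse equivalences between $\F$ and $\X$. For $X\in\X$, Lemma \ref{sequence} says that $TX\in\F$ and that $ETX\cong X$ naturally. For $L\in\F$, the embedding $l\mapsto(c\mapsto lc)$ of $L$ into $N=\Hom_k(C,L)$ gives an exact sequence
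\[
0\longrightarrow L\longrightarrow N\longrightarrow N'\longrightarrow0,
\]
functorial in $L$. As $N$ is a sum of copies of $DC$, both $N$ and $N'$ lie in $\Fac M$ by the proof of 1. Since $HL=0=EN$, the sequence $0\to HN\to HN'\to EL\to0$ is exact. Apply $G$ to it. By Lemma \ref{counit} we have $THN'=0$, and $\varepsilon$ identifies $GHN\to GHN'$ with $N\to N'$. So we obtain the exact sequence
\[
0\longrightarrow TEL\longrightarrow N\longrightarrow N'\longrightarrow GEL\longrightarrow0.
\]
Thus $TEL\cong L$ naturally, and $EL\in\X$.

Next we show that $\F=\Sub(\tau_CM)$. We have $\tau_CM\in\F$ because $H(\tau_AM)=0$, and $\F$ is closed under finite sums and submodules. Conversely, let $L\in\F$ and let $\iota:K\to L$ be the inclusion of the common kernel of all morphisms $L\to\tau_AM$. Then $\Hom_A(\iota,\tau_AM)=0$, so $E\iota=0$ by \eqref{tau} and Lemma \ref{quotient}. Since $E$ is faithful on $\F$, we get $K=0$. Every morphism $L\to\tau_AM$ has its image in $\tau_CM$, because $LI=0$. Hence $L\in\Sub(\tau_CM)$.

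\textit{Sufficiency.} If $\tau_CM=\tau_AM$, then $\Sub(\tau_AM)=\F$, and the equivalences have just been established.

\textit{Necessity.} If $T$ is a quasi-inverse of $E$ on $\Sub(\tau_AM)$, then $\tau_AM\cong TE(\tau_AM)$ is a $C$-module. So $\tau_CM=\tau_AM$ by Lemma \ref{quotient}.

It remains to see that $(\X,\Y)$ is a torsion pair. In the sequence of Lemma \ref{sequence}, we have $ETX\in\X$ because $TX\in\F$, and $HGX\in\Y$ by Lemma \ref{counit}. If $X\in\X$ and $Y\in\Y$, then $Y\cong HGY$ by Lemma \ref{sequence}, so $\Hom_B(X,Y)\cong\Hom_A(GX,GY)=0$.
\end{proof}

We also obtain the first equivalence of the tilting theorem, which is \cite[Proposition 3.5]{J}.

\begin{cor}\label{hom}
The functors $\Hom_A(M,-)$ and $-\otimes_BM$ restrict to quasi-inverse equivalences between $\Fac M$ and $\Y$.
\end{cor}

\begin{proof}
By Lemma \ref{counit}, $H$ sends $\Fac M$ into $\Y$ and $\varepsilon$ is invertible on $\Fac M$. The functor $G$ takes its values in $\Fac M$, and $\eta$ is invertible on $\Y$ by Lemma \ref{sequence}.
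\end{proof}

\begin{rmk}\label{weaker}
Each of two weaker hypotheses is enough for the necessity. First, the argument above does not mention $\X$, so it applies to any torsion class of $\modu B$ in its place. This gives the formulation in \cite[Theorem 1.1]{T}, where the torsion pair is not specified. Second, if the target is $\X$, the quasi-inverse need not be specified. Indeed, suppose that $E$ restricts to an equivalence $\Sub(\tau_AM)\to\X$. Then $E(\tau_AM)\cong EL$ for some $L\in\F\subseteq\Sub(\tau_AM)$, and so $\tau_AM\cong L$ is a $C$-module.
\end{rmk}

We close with two small examples, one on each side of the criterion. Here $S_i$ is the simple module at the vertex $i$ and $P(i)$ is its projective cover.

\begin{ex}
Let $A$ be given by the quiver $1\rightleftarrows2$ with radical square zero, and let $M=P(1)\oplus S_1$. Then $\tau_AM=S_2$, so $M$ is support $\tau$-tilting. Its annihilator is spanned by the arrow $2\to1$, which also annihilates $S_2$. Thus $\tau_CM=\tau_AM$, although $M$ is not faithful.
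\end{ex}

\begin{ex}
Let $A$ be the path algebra of $1\to2$ and let $M=S_1$. Then $B\cong C\cong k$, $\tau_AM=S_2$ and $\tau_CM=0$. Here $E$ is an equivalence from $\Sub(\tau_AM)$ to the torsion class $\modu B$, whereas $\X=0$ and $T=0$. So the two hypotheses of Remark \ref{weaker} cannot be weakened at the same time.
\end{ex}

\end{document}
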